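# The reinforced limit of a MEMS model: sharp rates and Γ-expansions, uniformly through touchdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot, Nik and Walker proved that the electrostatic energy of a MEMS device with an insulating layer of thickness δ and permittivity of order δ Γ-converges to a Robin energy. Under weaker hypotheses and in every dimension, we prove the optimal convergence rate of the potentials and compute the next term of the Γ-expansion. This term contains a contribution concentrated on the rim of the layer. The estimates are uniform over continuous deflections bounded in H¹ ∩ L^∞, whatever the contact set. We also prove Γ-convergence with moving plates, and obtain existence, convergence and a selection principle for equilibria of three-dimensional devices.

## 1. Introduction

### 1.1 Setting

We use the model of [LNW1], with vertical coordinate $y=z+H$. Let $H>0$, $n\ge1$, and let $D\subset\mathbb R^n$ be bounded and open. The admissible deflections are
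$$\mathcal U_K=\{u\in H^1(D)\cap C(\bar D):\ u|_{\partial D}=0,\ u\ge -H,\ \|u\|_\infty+\|\nabla u\|\le K\},\qquad K\ge1.$$
Unlabelled norms are $L^2$ norms. Put $g=H+u$, $Q=D\times(0,\infty)$, $S=D\times(-1,0)$, and
$$\Omega(u)=\{x\in D,\ 0<y<g(x)\},\qquad \Omega_\delta(u)=\{x\in D,\ -\delta<y<g(x)\}.$$
The contact set $\{g=0\}$ can be any compact subset of $D$.

The permittivity is $1$ in $\Omega(u)$ and $\delta\sigma$ in the layer $D\times(-\delta,0)$, where $\sigma\in C(\bar D\times[-1,0])$ is positive. Set
$$\sigma_0=\sigma(\cdot,0),\qquad \bar\sigma_\delta=\int_{-1}^0\sigma(\cdot,\delta t)\,dt,\qquad \omega(\delta)=\max_{\bar D\times[-\delta,0]}|\sigma-\sigma_0|.$$
The boundary data are given by $h,b\in C^2(\mathbb R^{n+2})$ with $h(x,0,s)=b(x,0,s)$ for $x\in\bar D$, $s\ge-H$. Write
$$h_u(x,y)=h(x,y,u(x)),\qquad b_u(x,t)=b(x,t,u(x)),\qquad q_u=b_u(\cdot,0)-b_u(\cdot,-1).$$

Let $\mathcal D(u)$ consist of the restrictions to $Q$ of functions in $C_c^\infty(\{x\in D,\ y<g(x)\})$. Let $V(u)$ be its closure in $H^1(Q)$, and write $\varphi^\circ=\varphi(\cdot,0)$. For $0<\delta<1$ define
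$$G^u_\delta[\vartheta]=\frac12\int_{\Omega(u)}|\nabla(\vartheta+h_u)|^2+\frac\delta2\int_{D\times(-\delta,0)}\sigma\,\big|\nabla\big(\vartheta+b_u(x,y/\delta)\big)\big|^2,\qquad \vartheta\in H^1_0(\Omega_\delta(u)),$$
$$G^u_0[\vartheta]=\frac12\int_{\Omega(u)}|\nabla(\vartheta+h_u)|^2+\frac12\int_D\sigma_0|\vartheta^\circ+q_u|^2,\qquad \vartheta\in V(u).$$
Functions are extended by zero, and the functionals equal $+\infty$ elsewhere in $L^2(D\times(-1,\infty))$. All Γ-limits are taken in this space.

We also allow a volume charge $f\in L^2(Q)$ with $\|f\|\le K$. For $0\le\delta<1$, let $\chi_\delta$ be the unique minimizer and $m_\delta=m_\delta(u,f)$ the minimum of $G_\delta^u[\vartheta]-\int_Qf\vartheta$. For $f=0$, the electrostatic energy is $-m_\delta$. The limiting voltage drop across the layer is
$$p=\chi_0^\circ+q_u .$$

**Convention.** Constants $C$ depend only on $D,H,\sigma,h,b,K$. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ are uniform in $u\in\mathcal U_K$ and $\|f\|\le K$.

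### 1.2 Best previous results

The main theorem of [LNW1] states that $G^u_\delta$ Γ-converges to $G_0^u$ for fixed $u$. It assumes that $D$ is $C^2$, that $\Omega(u)$ has the segment property, and that $\sigma_0\partial_tb=\partial_yh$ on the interface. For $f=0$, the authors deduce $m_\delta\to m_0$ and $\chi_\delta\rightharpoonup\chi_0$ in $H^1(\Omega(u))$, without a rate.

Two sequels treat $n=1$ with $u\in H^2$ and $\sigma\in C^2$. In [LNW2], the limit potential is shown to be in $H^2$, with trace in $H^1$, under a compatibility condition. In [LNW3], Γ-convergence is extended to deflections converging strongly in $H^1$, and minimizers of the total energy are shown to converge. Again there is no rate.

The general reinforcement problem goes back to Sanchez-Palencia, Brezis–Caffarelli–Friedman [BCF] and Acerbi–Buttazzo [AB]; see the survey [CNT]. First-order Γ-expansions, in the sense of [AnB], were obtained in [ACNT, AC]. They concern a fixed body, of class at least $C^{1,1}$, entirely surrounded by the layer. The estimates in [BCF, AC] rest on elliptic regularity for that smooth geometry. Expansions at polygonal corners, for a contrast independent of δ, are given in [CCDV]. These results do not cover a layer that has a rim and meets a rough Dirichlet boundary along an arbitrary set.

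### 1.3 New results

**Theorem 1 (Γ-convergence with moving plates).** *Let $D$ be any bounded open set. Let $u_i,u\in\mathcal U_K$ with $u_i\to u$ uniformly, and let $0\le\delta_i\to0$. Then $G^{u_i}_{\delta_i}$ Γ-converges to $G_0^u$. Moreover,*
$$|m_0(u,f)-m_0(u',f)|\le C\|u-u'\|_\infty\qquad(u,u'\in\mathcal U_K).$$

Taking $u_i=u$ gives the theorem of [LNW1] without its three assumptions listed above.

To state the main result, we measure how far the lateral data are from being affine across the layer:
$$\beta(x,t)=b(x,t,0)-(1+t)b(x,0,0)+t\,b(x,-1,0),$$
$$\beta_k(x)=\int_{-1}^0\beta(x,t)e_k(t)\,dt,\qquad e_k(t)=\sqrt2\sin(k\pi t).$$
We say that **(A)** holds if $\beta=0$ on $\partial D\times[-1,0]$. In that case put $B=0$. For Lipschitz $D$ put
$$B=\frac\pi2\sum_{k\ge1}k\int_{\partial D}\sigma_0\beta_k^2\,d\mathcal H^{n-1}.$$

**Theorem 2 (rates and first-order expansion).** *Suppose that $D$ is Lipschitz, or that $D$ is any bounded open set and (A) holds.*

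*(a) We have*
$$\|\chi_\delta-\chi_0\|_{H^1(\Omega(u))}\le C\big(\delta+\omega(\delta)\big),$$
$$m_\delta=m_0+\frac12\int_D(\bar\sigma_\delta-\sigma_0)p^2+\delta B+O(\omega(\delta)^2)+o(\delta).$$

*(b) If $\partial_y\sigma$ is continuous on $\bar D\times[-1,0]$, then the $H^1$ error is $O(\delta)$ and*
$$m_\delta=m_0+\delta M_1+o(\delta),\qquad M_1=B-\frac14\int_D\partial_y\sigma(x,0)\,p^2\,dx .$$
*For $f=0$, the functionals $(G^u_\delta-m_0)/\delta$ Γ-converge to the functional equal to $M_1$ at $\chi_0$ and to $+\infty$ elsewhere.*

*(c) If $\sigma\in C^2$, the remainder in (b) is $O(\delta^{3/2})$ when $D$ is $C^2$, and $O(\delta^2)$ when (A) holds.*

If (A) holds and $\sigma$ is independent of $y$, then $M_1=0$, and we identify the next term. Let
$$a(x,t)=b_u(x,-1)+(1+t)p(x).$$

**Theorem 3 (second order).** *Let $D$ be any bounded open set. Assume (A) and $\sigma=\sigma_0$. Then $M_2:=\frac12\int_S\sigma_0|\nabla_xa|^2\le C$, and*
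$$0\le m_\delta-m_0\le\delta^2M_2,\qquad \|\chi_\delta-\chi_0\|_{L^2(\Omega(u))}\le C\delta^2 .$$
*For fixed $u$ and $f$ we have $(m_\delta-m_0)/\delta^2\to M_2$. For $f=0$, the functionals $(G^u_\delta-m_0)/\delta^2$ Γ-converge to the functional equal to $M_2$ at $\chi_0$ and to $+\infty$ elsewhere.*

Section 7 shows that the $H^1$ rate $\delta$, the $L^2$ rate $\delta^2$ and the remainder exponent $3/2$ are optimal, already under the hypotheses of [LNW1].

Finally, take $f=0$ and consider the total energy
$$\mathcal E_\delta(u)=c_1\|\Delta u\|^2+c_2\|\nabla u\|^2+c_3\|\nabla u\|^4-m_\delta(u,0),\qquad c_1>0,\quad c_2,c_3\ge0,$$
on $\mathcal A=\{u\in H_0^2(D):u\ge-H\}$.

**Theorem 4 (the full device).** *Let $n\le3$ and let $D$ be Lipschitz. Assume that $b(x,-1,s)$ is independent of $s$, and that $(x,s)\mapsto h(x,H+s,s)$ has bounded gradient on $\bar D\times[0,\infty)$.*

*Then $\mathcal E_\delta$ has a minimizer on $\mathcal A$ for every $\delta\in[0,1)$. Every sequence of minimizers with $\delta\to0$ has a subsequence converging in $H^2$ to a minimizer $u_*$ of $\mathcal E_0$. If $\partial_y\sigma$ is continuous, then $u_*$ maximizes $M_1$ among the minimizers of $\mathcal E_0$, and*
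$$\min\mathcal E_\delta=\min\mathcal E_0-\delta\max_{\operatorname{argmin}\mathcal E_0}M_1+o(\delta).$$

The two assumptions on the data are among those of [LNW3], which proves the convergence statement for $n=1$. The case $n=2$ is the three-dimensional device. The expansion and the selection principle are new also for $n=1$.

**Method.** The key fact is that $\chi_0^\circ$ is bounded in $H_0^1(D)$ with no control on the geometry of $\Omega(u)$. It follows from a finite-difference form of Rellich's identity in the vertical direction, which uses the flatness of the interface. Comparing a minimizer with its translates is an idea of Savaré [S]. The favourable sign of the vertical Rellich identity on graph domains is used in scattering theory [CM]. The affine profile in the layer comes from [AB, LNW1].

## 2. Preliminaries

We often use the following standard fact, valid for every bounded open set $O$ and proved by truncation.

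**(Z)** A function in $H^1(O)\cap C(\bar O)$ that vanishes on $\partial O$ belongs to $H_0^1(O)$.

The same truncation, $\operatorname{sign}(\vartheta)(|\vartheta|-\varepsilon)_+$, shows that $V(u)$ contains every $C^1(\overline{\Omega(u)})$ function vanishing on the graph and on the lateral boundary. Hence $V(u)$ is the space $H^1_B(\Omega(u))$ of [LNW1].

Put $L=H+K$. Elements of $V(u)$ lie in $L^2(0,\infty;H_0^1(D))$ and vanish for $y>L$. Integration in $y$ gives
$$\|\varphi^\circ\|^2\le2\|\varphi\|\,\|\partial_y\varphi\|,\qquad \|\varphi\|+\|\varphi^\circ\|\le C\|\partial_y\varphi\|. \tag{2.1}$$
For $\tau\ge0$ let $T_\tau\varphi(x,y)=\varphi(x,y+\tau)$. Looking at supports of functions in $\mathcal D(u)$, we see that
$$T_\tau V(u)\subset V(u')\quad\text{whenever } u-\tau\le u'. \tag{2.2}$$

Comparison with $\vartheta=0$ gives $\|\nabla\chi_0\|+\|p\|\le C$. The Euler–Lagrange equation for $\chi_0$ is
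$$\int_{\Omega(u)}\nabla(\chi_0+h_u)\cdot\nabla\varphi-\int_Qf\varphi=-\int_D\sigma_0\,p\,\varphi^\circ\qquad(\varphi\in V(u)). \tag{2.3}$$

**Rescaling.** The map $\vartheta\mapsto(\vartheta|_Q,\vartheta(x,\delta t))$ identifies $H_0^1(\Omega_\delta(u))$ with
$$X(u)=\{(\varphi,v):\ \varphi\in V(u),\ v\in H^1(S)\cap L^2(-1,0;H^1_0(D)),\ v(\cdot,-1)=0,\ v(\cdot,0)=\varphi^\circ\}.$$
To see that it is onto, note that even reflection and a cutoff in $y$ extend any $\varphi\in V(u)$ to an element of $H_0^1(\Omega_\delta(u))$. This reduces the claim to $\varphi=0$. In that case, expansion in the $e_k$ shows that $v\in H_0^1(S)$.

Write $\nabla_\delta=(\delta\nabla_x,\partial_t)$ and $\sigma^\delta(x,t)=\sigma(x,\delta t)$. In these variables,
$$G_\delta^u[\varphi,v]=\frac12\int_{\Omega(u)}|\nabla(\varphi+h_u)|^2+\frac12\int_S\sigma^\delta|\nabla_\delta(v+b_u)|^2 .$$

**Extension into the layer.** Let $\varphi\in V(u)$ with $\varphi^\circ\in H_0^1(D)$, and let $w\in\beta+H_0^1(S)$. Set $a_\varphi=b_u(\cdot,-1)+(1+t)(\varphi^\circ+q_u)$. Then
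$$(\varphi,\ a_\varphi+w-b_u)\in X(u). \tag{2.4}$$
Indeed, the second component equals $(1+t)\varphi^\circ+(w-\beta)+(\beta+a_0-b_u)$, and the last bracket is in $H_0^1(S)$ by (Z). Since $\int_{-1}^0\partial_tw\,dt=0$, we also have
$$\int_S\sigma_0|\nabla_\delta(a_\varphi+w)|^2=\int_D\sigma_0|\varphi^\circ+q_u|^2+\int_S\sigma_0\big(|\partial_tw|^2+\delta^2|\nabla_x(a_\varphi+w)|^2\big). \tag{2.5}$$

## 3. A trace estimate independent of the geometry

In this section and the next, $D$ is any bounded open set.

**Lemma 5.** *Let $F\in H^1(0,\infty;L^2(D)^{n+1})$, and let $\chi\in V(u)$ satisfy $\int_Q(\nabla\chi+F)\cdot\nabla\varphi=0$ for all $\varphi\in V(u)$. Put $A=\|F\|\,\|\partial_yF\|$. Then $\chi^\circ\in H_0^1(D)$, and*
$$\|\nabla\chi^\circ\|^2\le12A,\qquad \|\nabla(T_\tau\chi-\chi)\|^2\le4\tau A\quad(\tau>0).$$

*Proof.* Testing with $\chi$ gives $\|\nabla\chi\|\le\|F\|$. Also $\|F(\cdot,y)\|^2\le2A$ for every $y$.

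Let $I(\varphi)=\int_Q(|\nabla\varphi|^2+2F\cdot\nabla\varphi)$. Then $I(\varphi)-I(\chi)=\|\nabla(\varphi-\chi)\|^2$ on $V(u)$. By (2.2) we may take $\varphi=T_\tau\chi$, for which
$$I(T_\tau\chi)=\int_{y>\tau}\big(|\nabla\chi|^2+2F(x,y-\tau)\cdot\nabla\chi\big).$$
Subtract $I(\chi)$ and complete the square on $\{y<\tau\}$:
$$\|\nabla(T_\tau\chi-\chi)\|^2+\int_{y<\tau}|\nabla\chi+F|^2=\int_{y<\tau}|F|^2+2\int_{y>\tau}\big(F(x,y-\tau)-F(x,y)\big)\cdot\nabla\chi .$$
Each term on the right is at most $2\tau A$. This proves the second estimate, and also gives
$$\int_{y<\tau}|\nabla\chi|^2\le2(4\tau A+2\tau A)=12\tau A .$$
The averages $\tau^{-1}\int_0^\tau\chi(\cdot,y)\,dy$ therefore lie in $H_0^1(D)$ and have Dirichlet integral at most $12A$. They converge to $\chi^\circ$ in $L^2(D)$ as $\tau\to0$. Weak compactness finishes the proof. ∎

**Proposition 6.** *We have $\chi_0^\circ\in H_0^1(D)$, and*
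$$\|\chi_0^\circ\|_{H^1(D)}+\|a\|_{H^1(S)}\le C,\qquad \|\nabla(T_\tau\chi_0-\chi_0)\|^2\le C\tau .$$

*Proof.* Let $\eta(y)$ be a smooth cutoff equal to $1$ on $[0,L]$ and to $0$ on $[L+1,\infty)$. With $\mathbf e$ the vertical unit vector, set
$$F=\eta(y)\Big[\nabla h_u+\Big(\int_0^yf(x,y')\,dy'-\sigma_0p\Big)\mathbf e\Big].$$
Integration by parts in $y$ turns (2.3) into the equation of Lemma 5. On $D\times(0,L+1)$ we have $|\nabla h_u|+|\partial_y\nabla h_u|\le C(1+|\nabla u|)$, because $u$ does not depend on $y$. Hence $\|F\|+\|\partial_yF\|\le C$, and Lemma 5 applies. The bound on $a$ follows from its definition. ∎

## 4. Proof of Theorem 1

**Lemma 7.** *Let $u,u'\in\mathcal U_K$ and $\|u-u'\|_\infty\le\varepsilon$, where $0<\varepsilon\le 2K$. There is $r\in V(u')$ with $|r|\le C\varepsilon$, $r^\circ\in H^1_0(D)$ and $\|r^\circ\|_{H^1}\le C$, such that for all $\varphi\in V(u)$,*
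$$G_0^{u'}[T_{2\varepsilon}\varphi+r]\le G_0^u[T_{2\varepsilon}\varphi]+C\varepsilon(1+\|\nabla\varphi\|).$$

*Proof.* Let $\theta(s)=\min\{1,\max\{0,s\}\}$ and $g=H+u$. Define
$$\tilde u(x,y)=u+\theta\Big(2+\frac{y-g}{\varepsilon}\Big)(u'-u),\qquad r=h(x,y,\tilde u)-h(x,y,u').$$
Then $\tilde u=u$ for $y\le g-2\varepsilon$, and $\tilde u=u'$ for $y\ge g-\varepsilon$. Since $|u'-u|\le\varepsilon$, we have $|\nabla\tilde u|\le C(1+|\nabla u|+|\nabla u'|)$, and the same bound holds for $\nabla_x\tilde u(\cdot,0)$. The function $r$ is continuous and vanishes for $y\ge H+u'$ and for $x\in\partial D$. Its stated properties follow from (Z), applied after a cutoff in $\{y<0\}$.

Put $\varphi'=T_{2\varepsilon}\varphi+r$, which lies in $V(u')$ by (2.2). On $\{0<y<g-2\varepsilon\}$ we have $\varphi'+h_{u'}=T_{2\varepsilon}\varphi+h_u$. On the rest of $\Omega(u')$ we have $\varphi'+h_{u'}=h(x,y,\tilde u)$. That part has vertical sections of length at most $3\varepsilon$, so it contributes at most
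$$C\varepsilon\int_D(1+|\nabla u|^2+|\nabla u'|^2)\le C\varepsilon.$$
Finally, $(\varphi')^\circ+q_{u'}$ and $(T_{2\varepsilon}\varphi)^\circ+q_u$ differ pointwise by at most $C\varepsilon$. Together with (2.1), this controls the boundary term. ∎

**Lipschitz bound.** Apply Lemma 7 with $\varphi=\chi_0$ and $\varepsilon=\|u-u'\|_\infty$. Put $\zeta=T_{2\varepsilon}\chi_0-\chi_0$. By (2.3),
$$m_0(u',f)\le m_0(u,f)+\frac12\|\nabla\zeta\|^2+\frac12\int_D\sigma_0|\zeta^\circ|^2+C\varepsilon.$$
By Proposition 6 and (2.1), the right side is at most $m_0(u,f)+C\varepsilon$. Now exchange $u$ and $u'$.

**Lower bound.** Let $\vartheta_i\to\vartheta$ in $L^2$. Passing to a subsequence, we may assume that $G_{\delta_i}^{u_i}[\vartheta_i]$ is bounded. Then $\varphi_i=\vartheta_i|_Q$ is bounded in $H^1(Q)$. When $\delta_i>0$, the rescaled layer part $v_i$ is bounded in $L^2(S)$, because $\partial_tv_i$ is. So $\int_{y<0}\vartheta_i^2\le C\delta_i$, and $\vartheta=0$ for $y<0$.

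We have $\varphi_i\rightharpoonup\vartheta$ in $H^1(Q)$. The first inequality in (2.1), valid on all of $H^1(Q)$, gives $\varphi_i^\circ\to\vartheta^\circ$ in $L^2(D)$. For $\tau>0$ and large $i$, (2.2) gives $T_\tau\varphi_i\in V(u)$. Hence $T_\tau\vartheta\in V(u)$, and letting $\tau\to0$ shows $\vartheta\in V(u)$.

Next, $h_{u_i}\rightharpoonup h_u$ in $H^1(D\times(0,L))$ and $1_{\Omega(u_i)}\to1_{\Omega(u)}$ almost everywhere. Therefore
$$1_{\Omega(u_i)}\nabla(\varphi_i+h_{u_i})\rightharpoonup1_{\Omega(u)}\nabla(\vartheta+h_u)\quad\text{in }L^2 .$$
For small $\delta_i>0$, Jensen's inequality in $t$ gives
$$\int_S\sigma^{\delta_i}|\partial_t(v_i+b_{u_i})|^2\ge(1-C\omega(\delta_i))\int_D\sigma_0|\varphi_i^\circ+q_{u_i}|^2 .$$
Since $q_{u_i}\to q_u$ uniformly, we obtain $\liminf G^{u_i}_{\delta_i}[\vartheta_i]\ge G_0^u[\vartheta]$.

**Upper bound.** The Γ-upper limit is lower semicontinuous, and $G_0^u$ is continuous on $V(u)$. So it suffices to treat $\varphi\in\mathcal D(u)$.

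Apply Lemma 7 with $u'=u_i$ and $\varepsilon_i=\max\{\|u_i-u\|_\infty,1/i\}$, and put $\varphi_i=T_{2\varepsilon_i}\varphi+r_i$. Then $\varphi_i\to\varphi$ in $L^2$, the traces $\varphi_i^\circ$ are bounded in $H_0^1(D)$, and $\limsup G_0^{u_i}[\varphi_i]\le G_0^u[\varphi]$.

If $\delta_i=0$, take $\vartheta_i=\varphi_i$. Otherwise extend $\varphi_i$ to $\vartheta_i$ by (2.4), using $w=(1-\eta(x))\beta$ with a fixed $\eta\in C_c^\infty(D)$. The rescaled layer parts are bounded in $H^1(S)$, so $\vartheta_i\to\varphi$ in $L^2$. By (2.5),
$$\limsup G_{\delta_i}^{u_i}[\vartheta_i]\le G_0^u[\varphi]+C\|1-\eta\|^2 .$$
The last term can be made arbitrarily small. ∎

## 5. The boundary layer at the rim

From now on, $w$ denotes the minimizer in
$$\Lambda_\delta=\min_{w\in\beta+H_0^1(S)}\int_S\sigma_0|\nabla_\delta w|^2 .$$
It depends on neither $u$ nor $f$. Under (A), we have $w=0$ by (Z). Put $d(x)=\operatorname{dist}(x,\partial D)$ and $\rho=1+d/\delta$.

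**Lemma 8.** *Let $D$ be Lipschitz. Then:*

1. $\|\rho\,\nabla_\delta w\|^2\le C\delta$.
2. $\big|\int_S\sigma_0\nabla_\delta w\cdot\nabla_\delta v\big|\le C\delta\|\nabla\varphi\|$ *for all* $(\varphi,v)\in X(u)$.
3. $\Lambda_\delta=2\delta B+o(\delta)$. *If $D$ is $C^2$ and $\sigma_0$ is Lipschitz, the error is* $O(\delta^2)$.

We use two known facts about bounded Lipschitz domains. The first is Hardy's inequality $\|\zeta/d\|\le C\|\nabla\zeta\|$ for $\zeta\in H_0^1(D)$ [G, §1.4.4]. The second is that $r^{-1}|\{x\in D:d<r\}|\to\mathcal H^{n-1}(\partial D)$ as $r\to0$; see [ACV], applied to the complement of $D$ in a large ball. By the layer-cake formula, the measures
$$d\mu_\ell=\frac2\ell e^{-2d/\ell}\,dx\quad\text{on }D$$
then satisfy $\mu_\ell(D)\le C$, and $\mu_\ell(D)\to\mathcal H^{n-1}(\partial D)$ as $\ell\to0$. Likewise $\|1/\rho\|^2\le C\delta$.

*Proof.* Since $\beta$ is $C^2$ and vanishes at $t=-1$ and $t=0$, integration by parts gives $|\beta_k|\le Ck^{-2}$ and $|\nabla\beta_k|\le Ck^{-1}$ on $\bar D$.

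Expand $w=\sum_kw_k(x)e_k(t)$, with convergence in $H^1(S)$, and put $\ell_k=\delta/(k\pi)$. By Parseval's identity,
$$\Lambda_\delta=\sum_k(k\pi)^2N_k=\delta\sum_kk\pi\frac{N_k}{\ell_k},\qquad N_k=\int_D\sigma_0(\ell_k^2|\nabla w_k|^2+w_k^2). \tag{5.1}$$
Each $w_k$ minimizes the last integral on $\beta_k+H_0^1(D)$. Thus
$$\int_D\sigma_0(\ell_k^2\nabla w_k\cdot\nabla\zeta+w_k\zeta)=0\qquad(\zeta\in H_0^1(D)). \tag{5.2}$$
Comparing with $\beta_ke^{-d/\ell_k}$ and using $\ell_k\le1/k$, we get
$$\frac{N_k}{\ell_k}\le\int_D\sigma_0\beta_k^2\,d\mu_{\ell_k}+C\ell_kk^{-3}\le Ck^{-4}. \tag{5.3}$$
In particular, $\Lambda_\delta\le C\delta$.

*Proof of 1.* Take $\zeta=d^2w_k$ in (5.2). Young's inequality gives
$$\int_D\sigma_0d^2(\ell_k^2|\nabla w_k|^2+w_k^2)=-2\ell_k^2\int_D\sigma_0\,d\,w_k\nabla d\cdot\nabla w_k\le\frac{\ell_k^2}2\int_D\sigma_0d^2|\nabla w_k|^2+2\ell_k^2N_k .$$
So the left side is at most $4\ell_k^2N_k$. Multiplying by $(k\pi)^2$ and summing gives $\|d\,\nabla_\delta w\|^2\le C\delta^2\Lambda_\delta$, which proves 1. By Cauchy–Schwarz and (5.3), we also get
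$$\int_D\sigma_0\,d\,w_k^2\le2\ell_kN_k\le C\ell_k^2k^{-4}. \tag{5.4}$$

*Proof of 2.* Let $v_k=\int_{-1}^0ve_k\,dt\in H_0^1(D)$. Integration by parts gives
$$\int_{-1}^0e_k'\,\partial_tv\,dt=\sqrt2\,k\pi\,\varphi^\circ+(k\pi)^2v_k.$$
By (5.2), the terms containing $v_k$ cancel, and
$$\int_S\sigma_0\nabla_\delta w\cdot\nabla_\delta v=\sqrt2\,\pi\sum_kk\int_D\sigma_0w_k\varphi^\circ .$$
Hardy's inequality on horizontal slices gives
$$\int_D\frac{|\varphi^\circ|^2}{d}\le2\int_Q\frac{|\varphi|}{d}|\partial_y\varphi|\le C\|\nabla\varphi\|^2 .$$
By (5.4), the sum is therefore bounded in absolute value by $C\sum_kk\,\ell_kk^{-2}\|\nabla\varphi\|\le C\delta\|\nabla\varphi\|$.

*Proof of 3.* We argue as in the Modica–Mortola lower bound. Let $\nu$ be the outer normal, $Y$ a Lipschitz vector field and $\zeta\in H^1(D)$. The divergence theorem and Young's inequality give
$$\int_{\partial D}\zeta^2\,Y\cdot\nu\le\int_D|Y|\big(\ell|\nabla\zeta|^2+\ell^{-1}\zeta^2\big)+\|\operatorname{div}Y\|_\infty\int_D\zeta^2 . \tag{5.5}$$
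For any positive $\xi\in C(\bar D)$, there are smooth fields with $|Y|\le\xi$ and with $Y\cdot\nu$ arbitrarily close to $\xi$ in $L^1(\partial D)$.

Taking $\zeta=e^{-d/\ell}$ in (5.5) therefore yields $\liminf_{\ell\to0}\int\xi\,d\mu_\ell\ge\int_{\partial D}\xi$ for positive $\xi$. For general $\xi\in C(\bar D)$, apply this to $c\pm\xi$ with a large constant $c$. Since the total masses converge, we obtain $\int\xi\,d\mu_\ell\to\int_{\partial D}\xi$.

Taking instead $\zeta=w_k$, $\ell=\ell_k$ and $|Y|\le\sigma_0$ in (5.5) gives
$$\int_{\partial D}\beta_k^2\,Y\cdot\nu\le(1+C_Y\ell_k)\frac{N_k}{\ell_k}. \tag{5.6}$$
Together, (5.3) and (5.6) show that $N_k/\ell_k\to\int_{\partial D}\sigma_0\beta_k^2$ for each $k$. Dominated convergence in (5.1) gives $\Lambda_\delta/\delta\to2B$.

Now let $D$ be $C^2$ and $\sigma_0$ Lipschitz. Then $\nu$ extends to a Lipschitz field of length at most one, and we may take $Y=\sigma_0\nu$ in (5.6). Normal coordinates give $\int\xi\,d\mu_\ell=\int_{\partial D}\xi+O(\ell\|\xi\|_{W^{1,\infty}})$, and we have $\|\sigma_0\beta_k^2\|_{W^{1,\infty}}\le Ck^{-3}$. Hence
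$$\Big|\frac{N_k}{\ell_k}-\int_{\partial D}\sigma_0\beta_k^2\Big|\le C\ell_kk^{-3}.$$
Summing in (5.1) gives the error $O(\delta^2)$. ∎

## 6. Proofs of Theorems 2 and 3

For $\Phi=(\varphi,v)\in X(u)$, write
$$J_\delta(\Phi)=G_\delta^u[\varphi,v]-\int_Qf\varphi,\qquad \|\Phi\|_\delta^2=\|\nabla\varphi\|^2+\int_S\sigma^\delta|\nabla_\delta v|^2 .$$
Let $\Phi_\delta$ be the minimizer of $J_\delta$, that is, the rescaled $\chi_\delta$. By Proposition 6 and (2.4),
$$\Phi^*=(\chi_0,\ a+w-b_u)$$
belongs to $X(u)$. Thus $\chi_0$ itself, without any smoothing, extends to a competitor.

### Proof of Theorem 2

**Step 1: the potentials.** For $\Phi=(\varphi,v)\in X(u)$ we have $\int_D\sigma_0p\varphi^\circ=\int_S\sigma_0\,\partial_ta\,\partial_tv$. Using (2.3), we find
$$J_\delta'(\Phi^*)\Phi=\delta^2\int_S\sigma_0\nabla_xa\cdot\nabla_xv+\int_S\sigma_0\nabla_\delta w\cdot\nabla_\delta v+\int_S(\sigma^\delta-\sigma_0)\nabla_\delta(a+w)\cdot\nabla_\delta v .$$
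The first term is bounded by $C\delta\|\Phi\|_\delta$, by Proposition 6. The second obeys the same bound by Lemma 8, and vanishes under (A). The third is bounded by $C\omega(\delta)\|\Phi\|_\delta$.

Since $J_\delta$ is quadratic, $J_\delta'(\Phi^*)(\Phi^*-\Phi_\delta)=\|\Phi^*-\Phi_\delta\|_\delta^2$. Hence
$$\|\Phi^*-\Phi_\delta\|_\delta\le C(\delta+\omega(\delta)),\qquad J_\delta(\Phi^*)-m_\delta=\tfrac12\|\Phi^*-\Phi_\delta\|_\delta^2=O(\delta^2+\omega(\delta)^2). \tag{6.1}$$
With (2.1), this proves the $H^1$ estimate in (a).

**Step 2: the energy.** By definition,
$$J_\delta(\Phi^*)-m_0=\frac12\int_S\sigma^\delta|\nabla_\delta(a+w)|^2-\frac12\int_D\sigma_0p^2 .$$
Consider the difference
$$|\nabla_\delta(a+w)|^2-p^2=2p\,\partial_tw+|\partial_tw|^2+\delta^2|\nabla_x(a+w)|^2.$$
We claim that its $L^1(S)$ norm is at most $C\delta$. Under (A) this follows from Proposition 6. For Lipschitz $D$, Hardy's inequality gives
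$$\|p/\rho\|\le\delta\|\chi_0^\circ/d\|+C\|1/\rho\|\le C\sqrt\delta.$$
So $\int_S|p\,\partial_tw|\le\|p/\rho\|\,\|\rho\,\partial_tw\|\le C\delta$ by Lemma 8. The other two terms have integral at most $C(\Lambda_\delta+\delta^2)$, which proves the claim.

It follows that
$$\int_S(\sigma^\delta-\sigma_0)|\nabla_\delta(a+w)|^2=\int_D(\bar\sigma_\delta-\sigma_0)p^2+O(\delta\,\omega(\delta)).$$
Combining this with (2.5) and (6.1), we obtain
$$m_\delta-m_0=\frac12\int_D(\bar\sigma_\delta-\sigma_0)p^2+\frac12\Lambda_\delta+\delta^2\int_S\sigma_0\nabla_xa\cdot\nabla_xw+O(\delta^2+\omega(\delta)^2). \tag{6.2}$$
The third term on the right is bounded by $C\delta\Lambda_\delta^{1/2}\le C\delta^{3/2}$. Under (A), the second and third terms vanish. Together with Lemma 8(3), this proves (a).

If $\partial_y\sigma$ is continuous, then $\omega(\delta)\le C\delta$ and, uniformly on $\bar D$,
$$\bar\sigma_\delta-\sigma_0=-\frac\delta2\,\partial_y\sigma(\cdot,0)+o(\delta).$$
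The error here is $O(\delta^2)$ if $\sigma\in C^2$. Inserting this in (6.2) gives the expansion in (b) and the remainders in (c).

**Step 3: the Γ-expansion.** Let $f=0$ and $\vartheta_\delta\to\vartheta$. If $\vartheta\ne\chi_0$, Theorem 1 gives $\liminf G^u_\delta[\vartheta_\delta]\ge G_0^u[\vartheta]>m_0$. Hence $(G_\delta^u[\vartheta_\delta]-m_0)/\delta\to\infty$.

In every case this quotient is at least $(m_\delta-m_0)/\delta$, which tends to $M_1$. Equality holds for $\vartheta_\delta=\chi_\delta$. Finally, $\chi_\delta\to\chi_0$ in $L^2$, by (a) and the bound $\int_{y<0}\chi_\delta^2\le C\delta$ from Section 4. ∎

### Proof of Theorem 3

Here $w=0$ and $\sigma^\delta=\sigma_0$. The bound on $M_2$ is part of Proposition 6. By (2.3), every $\Phi=(\varphi,v)\in X(u)$ satisfies
$$J_\delta(\Phi^*+\Phi)-m_0=\frac12\|\nabla\varphi\|^2+\frac12\int_S\sigma_0|\partial_tv|^2+\frac{\delta^2}2\int_S\sigma_0|\nabla_x(a+v)|^2 . \tag{6.3}$$
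The right side is nonnegative and equals $\delta^2M_2$ at $\Phi=0$. Hence $0\le m_\delta-m_0\le\delta^2M_2$.

Now let $(\varphi,v)=\Phi_\delta-\Phi^*$, so that $\varphi=\chi_\delta-\chi_0$ on $Q$. By (6.3), $\|\partial_tv\|\le C\delta$ and $\|\nabla_x(a+v)\|\le C$. For fixed $u$ and $f$, it follows that $v\to0$ in $L^2(S)$ and $\nabla_xv\rightharpoonup0$. Weak lower semicontinuity in (6.3) gives $\liminf(m_\delta-m_0)/\delta^2\ge M_2$. The Γ-expansion follows as in Step 3.

For the $L^2$ estimate we use Aubin–Nitsche duality. Let $\zeta\in V(u)$ solve
$$\int_Q\nabla\zeta\cdot\nabla\varphi'+\int_D\sigma_0\zeta^\circ(\varphi')^\circ=\int_Q\varphi\varphi'\qquad(\varphi'\in V(u)).$$
This is (2.3) with $h=b=0$ and $f=\varphi$. Proposition 6 and linearity give $\zeta^\circ\in H_0^1(D)$ and $\|\nabla\zeta^\circ\|\le C\|\varphi\|$. So $(\zeta,(1+t)\zeta^\circ)\in X(u)$. The derivative of (6.3) in this direction vanishes at the minimizer, and therefore
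$$\|\varphi\|^2=\int_Q\nabla\varphi\cdot\nabla\zeta+\int_D\sigma_0\varphi^\circ\zeta^\circ=-\delta^2\int_S\sigma_0(1+t)\nabla_x(a+v)\cdot\nabla\zeta^\circ\le C\delta^2\|\varphi\| .$$
This completes the proof. ∎

## 7. Sharpness

Both examples have $n=1$, $H=1$ and $f=0$, and satisfy all hypotheses of [LNW1].

**The rates δ and δ².** Take $D=(0,\pi)$, $u=0$, $h=y^2\sin x$, $b=0$ and $\sigma=e^{2\lambda y}$. Put $\mu=\sqrt{1+\lambda^2}$. In the layer, the potential is a multiple of $e^{-\lambda y}\sinh(\mu(y+\delta))\sin x$. The transmission conditions then give, in $\Omega(u)$,
$$\chi_\delta+h=\frac{\cosh y+\kappa_\delta\sinh y}{\cosh1+\kappa_\delta\sinh1}\,\sin x,$$
$$\kappa_\delta=\delta\big(\mu\coth(\mu\delta)-\lambda\big)=1-\lambda\delta+\frac{\mu^2\delta^2}3+O(\delta^4).$$
The limit corresponds to $\kappa_0=1$, and the derivative of the profile with respect to $\kappa$ is not identically zero. So, in both $L^2$ and $H^1$, the error has exact order $\delta$ if $\lambda\ne0$ and exact order $\delta^2$ if $\lambda=0$.

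**The exponent 3/2.** Take
$$D=(0,1),\quad \sigma=1,\quad h=\pi y,\quad b=\sin(\pi t)+t^2s,\quad u=(x(1-x))^\gamma,\qquad \tfrac12<\gamma<1.$$
Then $u\in H^1_0(D)$, $\beta=\sin(\pi t)$ and $M_1=B=\pi/2$. With $\ell=\delta/\pi$,
$$a=(1+t)\chi_0^\circ-tu,\qquad w=W(x)\sin(\pi t),\qquad W(x)=\frac{\cosh((x-\frac12)/\ell)}{\cosh(1/(2\ell))}\ge\frac12e^{-x/\ell}.$$

Replacing $\chi_0$ by $\max\{\chi_0,-\pi y\}\in V(u)$ replaces the potential by its positive part. Since $u\ge0$, this does not increase $G_0^u$. By uniqueness, $\chi_0^\circ\ge0$.

As $a(\cdot,t)\in H_0^1(D)$ and $\delta^2W''=\pi^2W$, integration by parts gives
$$\delta^2\int_S\partial_xa\,\partial_xw=-\pi^2\int_SaW\sin(\pi t)=\pi\int_0^1W(\chi_0^\circ+u)\,dx\ge c\,\delta^{1+\gamma}$$
with $c>0$. By (6.2) and Lemma 8(3),
$$m_\delta-m_0-\delta M_1\ge c\,\delta^{1+\gamma}-C\delta^2 .$$
Since $\gamma$ can be arbitrarily close to $1/2$, no exponent larger than $3/2$ is possible in Theorem 2(c), even with a constant depending on $u$.

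## 8. Proof of Theorem 4

Since $n\le3$, bounded subsets of $\mathcal A$ lie in some $\mathcal U_K$ and are precompact in $C(\bar D)\cap H^1(D)$.

**Coercivity.** In this step the constants do not depend on $K$. For $u\in\mathcal A$, let $u_-=\min\{u,0\}\in[-H,0]$. Consider the potential equal to
$$h\big(x,y,\max\{y-H,u_-\}\big)\ \text{ in }\Omega(u),\qquad b(x,y/\delta,u_-)\ \text{ in the layer}.$$
It is continuous and takes the prescribed values on the graph, on the lateral boundary and on the bottom. So it is admissible by (Z). For $\delta=0$ we use its restriction to $\Omega(u)$, whose boundary term is $\frac12\int_D\sigma_0q_{u_-}^2\le C$.

Where $0<y\le H+u_-$, its gradient is at most $C(1+|\nabla u_-|)$. The same bound holds for $\nabla_\delta$ in the rescaled layer. The rest of $\Omega(u)$ is $\{H<y<H+u\}$, where the potential equals $h(x,y,y-H)$ and has bounded gradient. Moreover,
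$$\|\nabla u_-\|^2=-\int_Du_-\Delta u\le H\|\Delta u\|_{L^1}.$$
Hence, uniformly in $\delta\in[0,1)$,
$$0\le m_\delta(u,0)\le C\big(1+\|u\|_{L^1}+\|\nabla u_-\|^2\big)\le C(1+\|\Delta u\|).$$
Since $\mathcal E_\delta(0)\le0$, all the minimization problems can be restricted to one bounded subset of $H_0^2(D)$.

**Existence.** Let $u_i\rightharpoonup u$ in $H^2$, with $u_i\in\mathcal A$. Theorem 1 gives $m_0(u_i,0)\to m_0(u,0)$. For fixed $\delta>0$, each $\vartheta\in C_c^\infty(\Omega_\delta(u))$ is admissible for $u_i$ when $i$ is large. Also $G_\delta^{u_i}[\vartheta]\to G_\delta^u[\vartheta]$, because $u_i\to u$ uniformly and in $H^1$. Hence $\limsup m_\delta(u_i,0)\le m_\delta(u,0)$. So every $\mathcal E_\delta$ is weakly sequentially lower semicontinuous, and minimizers $u_\delta$ exist.

**Convergence.** By Theorem 2(a), $\mathcal E_\delta\to\mathcal E_0$ uniformly on bounded subsets of $\mathcal A$. So $(u_\delta)$ is a bounded minimizing family for $\mathcal E_0$. A subsequence converges weakly to a minimizer $u_*$. All terms of $\mathcal E_0$ other than $c_1\|\Delta u\|^2$ are weakly sequentially continuous. Therefore $\|\Delta u_\delta\|\to\|\Delta u_*\|$, and the convergence is strong.

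**Selection.** We first check that $M_1(u_i)\to M_1(u)$ when $u_i\to u$ uniformly in $\mathcal U_K$. The minimizers $\chi_0$ associated with $u_i$ are bounded in $H^1(D\times(0,L))$, hence precompact in $L^2$. By Theorem 1 with $\delta_i=0$, they converge in $L^2$ to the minimizer associated with $u$. By (2.1), the corresponding functions $p$ converge in $L^2(D)$, as required.

Let $u'$ be any minimizer of $\mathcal E_0$. Since the expansion in Theorem 2(b) is uniform in $u$,
$$\min\mathcal E_0-\delta M_1(u_\delta)+o(\delta)\le\mathcal E_\delta(u_\delta)\le\mathcal E_\delta(u')=\min\mathcal E_0-\delta M_1(u')+o(\delta).$$
Along the subsequence this gives $M_1(u_*)\ge M_1(u')$. Choosing $u'=u_*$ gives $(\min\mathcal E_\delta-\min\mathcal E_0)/\delta\to-M_1(u_*)$. This limit does not depend on the subsequence, which proves the expansion. ∎
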